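\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sliding a circle]{Principal frequencies, inradius and topology:\\ a proof by sliding a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bozzola and Brasco which bounds from below the Poincar\'e-Sobolev constants of a planar open set, in terms of its inradius and its order of connectivity. We recover the whole range of exponents, the optimal dependence on the topology and the asymptotics of the constant. The proof consists in integrating the Fundamental Theorem of Calculus over all the translates of one circle. It needs no capacities, coverings, extension operators or level sets. We also shorten the proof of the companion result for exponents larger than the dimension, and improve its constant.
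\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Can a drum have a very low fundamental tone if it contains no large disk? To make the question precise, we attach to an open set $\Omega\subseteq\mathbb{R}^N$ its {\it inradius} and its {\it generalized principal frequencies}
\[
r_\Omega=\sup\Big\{r>0\,:\,\Omega \mbox{ contains a ball of radius } r\Big\},\qquad
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|^p_{L^q(\Omega)}}.
\]
The fundamental tone corresponds to $\lambda:=\lambda_{2,2}$. For $N\ge 2$ it is unaffected by the removal of a discrete set of points, an operation which can make $r_\Omega$ arbitrarily small. Thus no lower bound in terms of $r_\Omega$ holds in general. In the plane, it is enough to limit the number of holes.

\begin{definition}
Let $(\mathbb{R}^2)^*=\mathbb{R}^2\cup\{\infty\}$ be the Riemann sphere. A connected open set $\Omega\subseteq\mathbb{R}^2$ is {\it multiply connected of order $k$} if $(\mathbb{R}^2)^*\setminus\Omega$ has exactly $k$ connected components.
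\end{definition}

Makai \cite{Ma} and Hayman \cite{Ha} proved that $\lambda(\Omega)\ge C/r_\Omega^2$ when $k=1$. Osserman \cite{Os} treated every $k$, and the optimal form $\lambda(\Omega)\ge C/(k\,r_\Omega^2)$ is due to Taylor \cite{Ta} and Croke \cite{Cr}. Poliquin \cite{Po2} extended it to $\lambda_{p,p}$, and Bozzola and Brasco \cite{BoBr} to $\lambda_{p,q}$ with $q\ge p$. The purpose of this note is to give an elementary proof of the last result, which contains the previous ones up to the value of the constant.

\subsection{Description of the results}
Let $1\le p<\infty$, set $p^*=2p/(2-p)$ when $p<2$, and assume that
\begin{equation}\label{exponents}
p\le q<p^*\ \mbox{ if } p<2,\qquad p\le q<\infty\ \mbox{ if } p=2,\qquad p\le q\le\infty\ \mbox{ if } p>2.
\end{equation}
The main theorem of \cite{BoBr} (Theorem 3.4 there\footnote{We use the numbering of the first arXiv version.}) states that
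\begin{equation}\label{main}
\lambda_{p,q}(\Omega)\ge \Theta_{p,q}\,\left(\frac{1}{\sqrt{k}\,r_\Omega}\right)^{p-2+\frac{2p}{q}},
\end{equation}
for every $\Omega\subseteq\mathbb{R}^2$ multiply connected of order $k$ with finite inradius. It also states that $\Theta_{p,q}>0$ has a finite positive limit as $q\nearrow p^*$ when $p<2$, and that $\Theta_{2,q}$ is of order $1/q$ as $q\nearrow\infty$. We prove all of this in Theorem \ref{thm:main}.

Here is the idea. Slide a circle of radius $\varrho>r_\Omega$ over the plane. It always meets the complement of $\Omega$, except when it surrounds an entire hole, and this can happen only for a set of centers of area at most $(k-1)\,\pi\varrho^2$. When the circle meets the complement, a test function vanishes somewhere on it, so it is controlled by its gradient along the circle. The exceptional centers contribute in proportion to the square root of their area, whence the factor $\sqrt{k}$.

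A second result of \cite{BoBr} concerns arbitrary open subsets of $\mathbb{R}^N$, when $p>N$. We reprove it with a better constant in Theorem \ref{thm:super}. This part is independent of the planar one.

\begin{remark}[Comparison with previous proofs]
Two main routes to estimates like \eqref{main} are available. The one in \cite{BoBr} follows Taylor. The plane is tiled with squares, and a topological ``fatness lemma'' finds in each of them a portion of the complement with a long projection. This yields a capacity estimate, which is inserted in a Maz'ya-Poincar\'e inequality, proved in turn with an extension operator. The behaviour in $q$ comes from a separate study of Poincar\'e-Wirtinger constants. The route of \cite{Cr,Os,Po2} treats $q=p$ by applying a Bonnesen--type isoperimetric inequality for multiply connected sets to level sets, through the Coarea Formula. Lemma \ref{lm:circles} and Proposition \ref{prop:L1} below replace the geometric part of both arguments, and use none of these tools.
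\end{remark}

\begin{remark}[Sources of the ideas]
The closest earlier argument is Hayman's, for $k=1$ (see also the account in \cite{BiBr}). He uses a one-dimensional Poincar\'e inequality on circles which meet the complement. His circles are concentric around boundary points, and a covering lemma assembles the local estimates. We fix the radius and move the center instead: this removes the covering and lets us handle the holes. Averaging over translations goes back at least to the integral-geometric proof of Bonnesen's inequality (see \cite{Sa}), and to Lieb \cite{Li} in the context of eigenvalues. Our splitting into a gradient term and an area term for the holes is a functional analogue of the Osserman-Croke estimate. The passages from $\lambda_{1,1}$ to $\lambda_{p,p}$ and from $\lambda_{p,p}$ to $\lambda_{p,q}$ are standard, see \cite{Maz} and \cite[Proposition 2.2]{BBP}. As far as we know, the proof of Proposition \ref{prop:L1} is new.
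\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:2} records the Sobolev embedding in the plane, with explicit constants. The main theorem is proved in Section \ref{sec:3}. Section \ref{sec:4} deals with $p>N$.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_\varrho(x)$ for the open ball with center $x$ and radius $\varrho$, and set $B_1=B_1(0)$, $\omega_N=|B_1|$. Compactly supported functions are extended by zero, and $\|\cdot\|_p$ is the $L^p$ norm on the whole space. We identify $\mathbb{R}^2$ with $\mathbb{C}$.

\subsection{The Sobolev embedding}
Apart from the inequalities of H\"older and Young, we only need the usual Sobolev inequality (see \cite[Section 5.6.1]{Ev}): for $1\le p<2$ and $u\in C^1_0(\mathbb{R}^2)$,
\begin{equation}\label{sobolev}
\|u\|_{p^*}\le \frac{p}{2-p}\,\|\nabla u\|_p,\qquad\mbox{ in particular }\quad \|u\|_2\le\|\nabla u\|_1.
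\end{equation}
The next lemma is classical too. We prove it in order to display its constant.

\begin{lemma}\label{lm:embedding}
Let $p,q$ satisfy \eqref{exponents}. For every $u\in C^1_0(\mathbb{R}^2)$ we have
\[
\|u\|_q\le S_{p,q}\,\big(\|u\|_p+\|\nabla u\|_p\big),
\]
where $S_{p,q}=p/(2-p)$ if $p<2$, while $S_{p,q}=(2-s)^{-1/s}$ with $1/s=1-1/p+1/q$ if $p\ge2$.
\end{lemma}

\begin{proof}
For $p<2$, combine $\|u\|_q\le\max\{\|u\|_p,\|u\|_{p^*}\}$ with \eqref{sobolev}. For $p\ge 2$, we have $1\le s<2$ by \eqref{exponents}. Integrating the derivative of $t\mapsto(1-t)\,u(x-t\,e^{i\theta})$ over $[0,1]$ and averaging in $\theta$, we get
\[
|u|\le G*\big(|u|+|\nabla u|\big),\qquad\mbox{ where } G(y)=\frac{1_{B_1}(y)}{2\pi\,|y|}.
\]
Since $\|G\|_s^s=(2\pi)^{1-s}/(2-s)\le 1/(2-s)$, Young's convolution inequality gives the claim.
\end{proof}

\section{The case $N=2$}\label{sec:3}

\subsection{Sliding a circle}
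In this subsection, $\Omega\subseteq\mathbb{R}^2$ is multiply connected of order $k$ and has finite inradius.

\begin{lemma}\label{lm:circles}
Let $\varrho>r_\Omega$. There is an open set $E$ with $|E|\le(k-1)\,\pi\varrho^2$ such that the circle $\partial B_\varrho(x)$ meets $\mathbb{R}^2\setminus\Omega$, for every $x\notin E$.
\end{lemma}

\begin{proof}
Choose a point $a_j$ in each of the $k-1$ components of $(\mathbb{R}^2)^*\setminus\Omega$ which do not contain $\infty$, and let $E=\bigcup_j B_\varrho(a_j)$. Take $x\notin E$. Since $\varrho>r_\Omega$, the disk $B_\varrho(x)$ meets some component of $(\mathbb{R}^2)^*\setminus\Omega$. This component contains either $\infty$ or some $a_j$, and none of these points lies in $B_\varrho(x)$. Being connected, it must meet $\partial B_\varrho(x)$.
\end{proof}

\begin{proposition}\label{prop:L1}
For every $u\in C^1_0(\Omega)$ we have $\|u\|_1\le 4\,\sqrt{k}\,r_\Omega\,\|\nabla u\|_1$.
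\end{proposition}

\begin{proof}
Take $\varrho$ and $E$ as in Lemma \ref{lm:circles}. If $x\notin E$, then $u$ vanishes at a point of $\partial B_\varrho(x)$. Integrating along the two arcs which join this point to $x+\varrho$, we get
\[
2\,|u(x+\varrho)|\le\varrho\int_0^{2\pi}|\nabla u(x+\varrho\,e^{i\theta})|\,d\theta.
\]
We integrate in $x$ and use Fubini's Theorem, obtaining
\[
\int_{\mathbb{R}^2\setminus E}|u(x+\varrho)|\,dx\le\pi\,\varrho\,\|\nabla u\|_1.
\]
On the set $E$, H\"older's inequality and \eqref{sobolev} give
\[
\int_E|u(x+\varrho)|\,dx\le|E|^\frac12\,\|u\|_2\le\sqrt{\pi\,(k-1)}\,\varrho\,\|\nabla u\|_1.
\]
Add the two estimates, note that $\pi+\sqrt{\pi\,(k-1)}\le\sqrt{\pi^2+\pi}\,\sqrt{k}\le4\sqrt{k}$, and let $\varrho\searrow r_\Omega$.
\end{proof}

\subsection{Inradius and principal frequencies}

\begin{theorem}\label{thm:main}
Let $p,q$ satisfy \eqref{exponents}, and let $\Omega\subseteq\mathbb{R}^2$ be multiply connected of order $k\ge1$, with finite inradius. Then
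\[
\lambda_{p,q}(\Omega)\ge \Theta_{p,q}\,\left(\frac{1}{\sqrt{k}\,r_\Omega}\right)^{p-2+\frac{2p}{q}},\qquad\mbox{ with }\ \Theta_{p,q}=\Big((1+4p)\,S_{p,q}\Big)^{-p}.
\]
Moreover,
\[
\lim_{q\nearrow p^*}\Theta_{p,q}=\left(\frac{2-p}{p\,(1+4p)}\right)^p\quad\mbox{ for } 1\le p<2,\qquad\mbox{ and }\qquad\lim_{q\nearrow\infty}q\,\Theta_{2,q}=\frac{4}{81}.
\]
\end{theorem}

\begin{proof}
The two sides scale in the same way under dilations, so we may assume $\sqrt{k}\,r_\Omega=1$. Let $u\in C^\infty_0(\Omega)$. We claim that $\|u\|_p\le 4p\,\|\nabla u\|_p$. For $p=1$ this is Proposition \ref{prop:L1}. For $p>1$ we apply that result to $|u|^p\in C^1_0(\Omega)$, and get
\[
\|u\|_p^p\le 4p\int_\Omega|u|^{p-1}\,|\nabla u|\,dx\le 4p\,\|u\|_p^{p-1}\,\|\nabla u\|_p.
\]
Lemma \ref{lm:embedding} now gives $\|u\|_q\le(1+4p)\,S_{p,q}\,\|\nabla u\|_p$, which is the required inequality.

For $p<2$, the constant $\Theta_{p,q}$ does not depend on $q$. For $p=2$ we have $2-s=4/(q+2)$, so that
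\[
\Theta_{2,q}=\frac{1}{81}\,\left(\frac{4}{q+2}\right)^{1+\frac2q}.
\]
Both limits follow.
\end{proof}

The proof of the main theorem is complete. We add two by-products.

\begin{remark}[Cheeger's constant and Buser's inequality]
The Cheeger constant $h(\Omega)$, as defined in \cite[Section 5]{BoBr}, equals $\lambda_{1,1}(\Omega)$. Thus Proposition \ref{prop:L1} reads $h(\Omega)\ge 1/(4\sqrt{k}\,r_\Omega)$. Since $\lambda(\Omega)\le\lambda(B_1)/r_\Omega^2$, the Buser inequality of \cite{BoBr} holds in the form
\[
\lambda(\Omega)\le16\,\lambda(B_1)\,k\,\big(h(\Omega)\big)^2.
\]
\end{remark}

\begin{remark}[Simply connected sets]
For $k=1$ the set $E$ is empty. Hence, for every $x$, the periodic function $f(\theta)=u(x+\varrho\,e^{i\theta})$ has a zero, and so $\int_0^{2\pi}|f|^2\le4\int_0^{2\pi}|f'|^2$. Integrating in $x$, we find
\[
2\pi\,\|u\|_2^2\le4\,\varrho^2\int_{\mathbb{R}^2}\int_0^{2\pi}\langle\nabla u(y),i\,e^{i\theta}\rangle^2\,d\theta\,dy=4\pi\,\varrho^2\,\|\nabla u\|_2^2.
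\]
This proves $\lambda(\Omega)\ge1/(2\,r_\Omega^2)$. The constant $1/2$ is twice that of Makai, though smaller than the value $0.6197$ of Ba\~nuelos and Carroll \cite{BC}.
\end{remark}

\section{The case $p>N$}\label{sec:4}

\subsection{Punctured Poincar\'e constants}
Let $1\le N<p$. Following \cite{BoBr}, we consider
\[
\Lambda_p=\inf\frac{\|\nabla u\|^p_{L^p(B_1)}}{\|u\|^p_{L^p(B_1)}}\qquad\mbox{ and }\qquad\Lambda_{p,\infty}=\inf\frac{\|\nabla u\|^p_{L^p(B_1)}}{\|u\|^p_{L^\infty(B_1)}},
\]
where $u$ ranges over the non-trivial Lipschitz functions on $\overline{B_1}$ with $u(0)=0$. The next lemma and its proof are those of \cite[Lemma 4.2]{BoBr}.

\begin{lemma}\label{lm:rays}
Let $K$ be an open convex set with $y\in K\subseteq B_R(y)$. For every $u\in\mathrm{Lip}(\overline K)$,
\[
\Lambda_p\int_K|u-u(y)|^p\,dx\le R^p\int_K|\nabla u|^p\,dx.
\]
\end{lemma}

\begin{proof}
Test $\Lambda_p$ with radial functions and rescale. For $0<\ell\le R$ and $f\in\mathrm{Lip}([0,\ell])$ with $f(0)=0$, this gives $\Lambda_p\int_0^\ell|f|^p\,t^{N-1}\,dt\le R^p\int_0^\ell|f'|^p\,t^{N-1}\,dt$. Apply this to $u-u(y)$ on each ray issuing from $y$, and integrate over the directions.
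\end{proof}

The following explicit bounds replace the compactness argument of \cite[Lemma 4.3]{BoBr}.

\begin{lemma}\label{lm:bounds}
With $\alpha=(p-N)/(p-1)\in(0,1]$, we have
\[
p\,\alpha^{p-1}\le\Lambda_p\le(N+p)\,\alpha^{p-1}\qquad\mbox{ and }\qquad\frac{\omega_N}{e\,(2p)^N}\,\Lambda_p\le\Lambda_{p,\infty}\le\omega_N\,\Lambda_p.
\]
\end{lemma}

\begin{proof}
If $f\in\mathrm{Lip}([0,1])$ and $f(0)=0$, H\"older's inequality gives
\[
|f(t)|^p\le\alpha^{1-p}\,t^{p-N}\int_0^1|f'(\tau)|^p\,\tau^{N-1}\,d\tau.
\]
Multiply by $t^{N-1}$, integrate over $(0,1)$ and use the result on each ray: this proves $\Lambda_p\ge p\,\alpha^{p-1}$. The test functions $(|x|^\alpha-\delta)_+$, with $\delta\searrow0$, give $\Lambda_p\le(N+\alpha\,p)\,\alpha^{p-1}$. The bound $\Lambda_{p,\infty}\le\omega_N\,\Lambda_p$ is H\"older's inequality.

Finally, let $u$ be admissible, let $x\in B_1$ and put $R=(1+1/p)/2$. For both $y=0$ and $y=x$, the ball $D=B_{1/(2p)}(x/2)$ is contained in $K=B_1\cap B_R(y)$. Two applications of Lemma \ref{lm:rays} yield
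\[
|D|^\frac1p\,|u(x)|\le\|u-u(0)\|_{L^p(D)}+\|u-u(x)\|_{L^p(D)}\le 2R\,\Lambda_p^{-\frac1p}\,\|\nabla u\|_{L^p(B_1)}.
\]
As $(2R)^p\le e$ and $|D|=\omega_N\,(2p)^{-N}$, the remaining inequality follows.
\end{proof}

\subsection{Inradius and principal frequencies}
We use Voronoi cells in place of the cubes of \cite{BoBr}.

\begin{theorem}\label{thm:super}
Let $1\le N<p$ and let $\Omega\subseteq\mathbb{R}^N$ be an open set with finite inradius. Then
\[
\lambda_{p,p}(\Omega)\ge\frac{\Lambda_p}{r_\Omega^p}\qquad\mbox{ and }\qquad\lambda_{p,\infty}(\Omega)\ge\frac{\Lambda_{p,\infty}}{r_\Omega^{p-N}}.
\]
Both constants lie between two positive multiples of $(p-N)^{p-1}$ as $p\searrow N$, and their $p-$th roots tend to $1$ as $p\nearrow\infty$.
\end{theorem}

\begin{proof}
Let $u\in C^\infty_0(\Omega)\setminus\{0\}$ and $\varrho>r_\Omega$. By compactness, the support of $u$ is covered by finitely many balls $B_\varrho(a_j)$, with distinct centers $a_j\notin\Omega$. The sets
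\[
V_j=\Big\{x\in B_\varrho(a_j)\,:\,|x-a_j|<|x-a_m|\mbox{ for every } m\ne j\Big\}
\]
are open, convex and disjoint, and they cover the support of $u$ up to a null set. Since $a_j\in V_j$ and $u(a_j)=0$, summing Lemma \ref{lm:rays} over $j$ gives $\Lambda_p\,\|u\|_p^p\le\varrho^p\,\|\nabla u\|_p^p$.

One of the balls $B_\varrho(a_j)$ contains a maximum point of $|u|$. Rescaling the definition of $\Lambda_{p,\infty}$ to that ball, we get $\Lambda_{p,\infty}\,\|u\|_\infty^p\le\varrho^{p-N}\,\|\nabla u\|_p^p$. Now let $\varrho\searrow r_\Omega$. The asymptotics are immediate from Lemma \ref{lm:bounds}.
\end{proof}

\begin{remark}
The first inequality is due to Poliquin \cite{Po1}, for bounded sets and with an unspecified constant. In \cite[Theorem 4.5]{BoBr} it is proved with the constant
\[
\beta_{N,p}=\max\left\{\frac{\Lambda_p}{(\sqrt N+1)^p},\ \left(\frac{p-N}{p}\right)^p\right\}.
\]
By Lemma \ref{lm:bounds} we have $\beta_{N,p}\le\Lambda_p$, and $\beta_{N,p}$ has the same asymptotics as $\Lambda_p$. Thus Theorem \ref{thm:super} contains that result. The exponents $p<q<\infty$ are covered by H\"older's inequality, which gives $\lambda_{p,q}\ge(\lambda_{p,p})^{p/q}\,(\lambda_{p,\infty})^{1-p/q}$.
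\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} R. Ba\~nuelos, T. Carroll, Brownian motion and the fundamental frequency of a drum, Duke Math. J., {\bf 75} (1994), 575--602.

\bibitem{BiBr} F. Bianchi, L. Brasco, The fractional Makai-Hayman inequality, Ann. Mat. Pura Appl. (2022), arXiv:2110.11748.

\bibitem{BoBr} F. Bozzola, L. Brasco, The role of topology and capacity in some bounds for principal frequencies, J. Geom. Anal., {\bf 34} (2024), Paper No. 299, arXiv:2401.07797.

\bibitem{BBP} L. Brasco, L. Briani, F. Prinari, Extremals for Poincar\'e-Sobolev sharp constants in Steiner symmetric sets, arXiv:2505.11084.

\bibitem{Cr} C. B. Croke, The first eigenvalue of the Laplacian for plane domains, Proc. Amer. Math. Soc., {\bf 81} (1981), 304--305.

\bibitem{Ev} L. C. Evans, {\it Partial Differential Equations}, second edition, American Mathematical Society, 2010.

\bibitem{Ha} W. K. Hayman, Some bounds for principal frequency, Applicable Anal., {\bf 7} (1977/78), 247--254.

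\bibitem{Li} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math., {\bf 74} (1983), 441--448.

\bibitem{Ma} E. Makai, A lower estimation of the principal frequencies of simply connected membranes, Acta Math. Acad. Sci. Hungar., {\bf 16} (1965), 319--323.

\bibitem{Maz} V. Maz'ya, {\it Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, second edition, Springer, 2011.

\bibitem{Os} R. Osserman, A note on Hayman's theorem on the bass note of a drum, Comment. Math. Helv., {\bf 52} (1977), 545--555.

\bibitem{Po1} G. Poliquin, Principal frequency of the $p$-Laplacian and the inradius of Euclidean domains, arXiv:1410.1098.

\bibitem{Po2} G. Poliquin, Bounds on the principal frequency of the $p$-Laplacian, arXiv:1304.5131.

\bibitem{Sa} L. A. Santal\'o, {\it Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

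\bibitem{Ta} M. E. Taylor, Estimate on the fundamental frequency of a drum, Duke Math. J., {\bf 46} (1979), 447--453.

\end{thebibliography}

\end{document}
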